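\documentclass[reprint,aps,prl,onecolumn,groupedaddress,nofootinbib]{revtex4}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Xs}{X_{s\bar s}}
\newcommand{\Zs}{Z_{s\bar s}}
\newcommand{\Zp}{Z^\prime_{s\bar s}}

\begin{document}

\title{The resonances ${\bm{Z_{cs}(3985)}}$ and ${\bm{Z_{cs}(4003)}}$ bound the missing hidden-strange tetraquark, whatever their mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of $Z_{cs}(3985)$ and $Z_{cs}(4003)$ in two tetraquark nonets requires an unobserved $c\bar c s\bar s$ state with $J^{PC}=1^{+-}$. Its mass has been put at 4076 or 4121~MeV without mixing of the nonets, and at 4160~MeV in a scheme with mixing. We work out the consequences of first order $SU(3)_f$ breaking for arbitrary mixing and arbitrary constant width matrices. For two nonets we find necessary and sufficient conditions on masses and widths. They leave one value, $4066^{+16}_{-31}$~MeV. When the third $S$-wave nonet is included, this value becomes an upper limit, up to two explicit corrections. One is due to the violation of heavy quark spin symmetry and is about 3~MeV for diquark model couplings. The other is controlled by the product of the widths of the two $c\bar c s\bar s$ states. For such couplings the limit cannot be improved.
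\end{abstract}

\maketitle

If exotic charmonia are compact diquark-antidiquark states~\cite{Maiani:2004vq,Maiani:2014aja,Maiani:2016wlq}, their light quark pair places them in nonets of flavour $SU(3)_f$. A nonet with one vacancy yields a mass prediction, and the search for the missing particle becomes a test of the whole picture.

Maiani, Polosa and Riquer~\cite{MPR} proposed such a test after the discovery of $Z_{cs}(3985)$ by BESIII~\cite{bes} and of $Z_{cs}(4003)$ by LHCb~\cite{lhcb}. They assigned one resonance to the $1^{++}$ nonet of $X(3872)$ and $X(4140)$, and the other to the $1^{+-}$ nonet of $Z_c(3900)$. Depending on the assignment, equal spacing puts the $s\bar s$ member of the second nonet at 4076~MeV (their Solution 1) or at 4121~MeV (their Solution 2).

Strange members of different nonets, however, can mix~\cite{kane}. Karliner and Rosner~\cite{KR} treated the two resonances as mixtures and, assuming the same spacing in both nonets, moved the missing state to about 4160~MeV. Giron, Lebed and Martinez~\cite{GLM} computed the mixing in a diquark model, with the two peaks identified and the missing state close to $X(4140)$. Maiani and Pilloni~\cite{GGI} invoked a large mixing with the nonet of $Z_c(4020)$ to accommodate $Z_{cs}(4220)$. These analyses use real mass matrices. Yet the widths of $Z_{cs}(3985)$ and $Z_{cs}(4003)$ differ almost six times as much as their masses, so that mixing through common decay channels cannot be dismissed.

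In this note we determine what flavour symmetry predicts when nothing is assumed about mixing angles or about the flavour dependence of the widths. For the two nonets of~\cite{MPR,KR} the answer is a single mass, Eq.~\eqref{pred}. For the complete set of three nonets it is the inequality~\eqref{main}, our main result.

The $S$-wave states $[cf][\bar c\bar g]$ with $J^P=1^+$ and light flavours $f,g$ are~\cite{Maiani:2014aja}
\be
|X\rangle=\frac{|1,0\rangle+|0,1\rangle}{\sqrt2}~~(C=+),\qquad
|Z\rangle=\frac{|1,0\rangle-|0,1\rangle}{\sqrt2}~~(C=-),\qquad
|Z^\prime\rangle=|1,1\rangle~~(C=-)\label{basis}
\ee
where the entries are the diquark and antidiquark spins and $C$ refers to the neutral members. Physical particles may be any mixtures allowed by the exact symmetries. Table~\ref{data} lists the inputs. The symbol of a particle also denotes its mass, and $\Zs\le\Zp$ are the two missing $1^{+-}$ states. Quoted errors are experimental only, propagated linearly and added in quadrature.

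\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c@{\qquad}l@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Symbol & Particle & Mass (MeV) & Width (MeV) & Ref.\\ \hline
$X$ & $X(3872)$ & $3871.6\pm0.1$ & not needed & \cite{pdg}\\
$\Xs$ & $X(4140)$ & $4146.5\pm3.0$ & not needed & \cite{pdg}\\
$Z$ & $Z_c(3900)$ & $3887.1\pm2.6$ & $28.4\pm2.6$ & \cite{pdg}\\
$Z^\prime$ & $Z_c(4020)$ & $4024.1\pm1.9$ & $13\pm5$ & \cite{pdg}\\
$Z_1$ & $Z_{cs}(3985)$ & $3982.5^{+2.8}_{-3.3}$ & $12.8^{+6.1}_{-5.3}$ & \cite{bes}\\
$Z_2$ & $Z_{cs}(4003)$ & $4003^{+7}_{-15}$ & $131\pm30$ & \cite{lhcb}\\
$Z_3$ & $Z_{cs}(4220)$ & $4216^{+49}_{-38}$ & not needed & \cite{lhcb}\\
\hline\hline
\end{tabular}
\caption{\footnotesize{Input data. The parity of $Z_{cs}(4220)$ is not established; $1^+$ is favoured over $1^-$ by $2\sigma$~\cite{lhcb}.}}
\label{data}
\end{table}

\emph{\bf The equal spacing rule for matrices.}
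In each flavour sector, the poles (mass $-\frac i2$ width) are the eigenvalues of an effective Hamiltonian
\be
H_{f\bar g}=M_{f\bar g}-\frac i2\,\Gamma_{f\bar g},\qquad \Gamma_{f\bar g}\ge0\label{heff}
\ee
acting on the nonet label. The matrices $M$ and $\Gamma$ are real and symmetric, by time reversal, and are taken independent of energy. Let $\eta$ be the diagonal matrix of the signs $C$ in~\eqref{basis}. Charge conjugation gives $H_{g\bar f}=\eta H_{f\bar g}\,\eta$.

We adopt the hypotheses of~\cite{MPR}: the nonets are ideally mixed, and masses are of first order in $\epsilon={\rm Diag}(m_q,m_q,m_s)$, with $q=u,d$. If $T_\alpha$ are the flavour matrices of the nonets, the allowed mass terms are
\be
M^0_{\alpha\beta}\,{\rm Tr}(T_\alpha^\dagger T_\beta)+L_{\alpha\beta}\,{\rm Tr}(T_\alpha^\dagger\epsilon\, T_\beta)+L^\prime_{\alpha\beta}\,{\rm Tr}(T_\alpha^\dagger T_\beta\,\epsilon).
\ee
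Invariance under $T_\alpha\to\eta_\alpha T_\alpha^T$ requires $M^0=\eta M^0\eta$ and $L^\prime=\eta L\eta$. Hence $M_{f\bar g}=M^0+m_fL+m_g\,\eta L\eta$, and
\be
M_{q\bar q}+M_{s\bar s}=M_{q\bar s}+\eta M_{q\bar s}\,\eta .\label{rule}
\ee
This is the only flavour relation we use. One could impose a flavour pattern on the widths too, as in~\cite{majewski}, but they are sensitive to phase space and we leave them free.

Call $N$ and $S$ the $C=-$ blocks of $M_{q\bar q}$ and $M_{s\bar s}$. Then~\eqref{rule} reads
\be
M_{q\bar s}=\begin{pmatrix}A&V^T\\ V&B\end{pmatrix},\qquad A=\frac{X+\Xs}{2}=4009.05~{\rm MeV},\qquad B=\frac{N+S}{2}\label{block}
\ee
with $V$ unconstrained. Equal spacing of the physical masses would follow if symmetry breaking were small compared to the distance between nonets. Here the spacing is $A-X=137$~MeV, while $Z-X$ is only 15.5~MeV.

\emph{\bf Two overlapping resonances.}
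Consider any $2\times2$ matrix $H=M-\frac i2\Gamma$, with $M$ hermitian and $\Gamma\ge0$. Let its poles have masses $P_1\le P_2$ and widths $\Gamma_1,\Gamma_2$, and define
\be
m_\pm(P_1,P_2)=\frac{P_1+P_2}{2}\pm\frac12\sqrt{(P_2-P_1)^2+\Gamma_1\Gamma_2}\,.\label{mpm}
\ee
Then every unit vector $\psi$ satisfies
\be
m_-\le\psi^\dagger M\psi\le m_+ .\label{unit}
\ee
This is a variant of the unitarity constraint familiar from neutral kaons~\cite{LW,BS}. To derive it, take the real part of $\det(E-H)$ at real $E$:
\be
\det(E-M)-\tfrac14\det\Gamma=(E-P_1)(E-P_2)-\tfrac14\Gamma_1\Gamma_2 .
\ee
At an eigenvalue $\mu$ of $M$ this gives
\be
\det\Gamma=\Gamma_1\Gamma_2-4(\mu-P_1)(\mu-P_2),\label{det}
\ee
and $\det\Gamma\ge0$ confines both eigenvalues to $[m_-,m_+]$.

We also need the converse. Given the poles, choose $\mu$ with $P_2\le\mu\le m_+$, and set $\mu^\prime=P_1+P_2-\mu$ and $M={\rm Diag}(\mu^\prime,\mu)$. The polynomial $\det(E-H)$ has the given roots if~\eqref{det} holds and
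\be
\Gamma_{11}+\Gamma_{22}=\Gamma_1+\Gamma_2,\qquad(\Gamma_{22}-\Gamma_{11})(\mu-\mu^\prime)=(\Gamma_2-\Gamma_1)(P_2-P_1).\label{conv}
\ee
For $\mu=P_2$ take $\Gamma={\rm Diag}(\Gamma_1,\Gamma_2)$. Otherwise $\mu-\mu^\prime>P_2-P_1$, so that $\Gamma_{11}\Gamma_{22}\ge\Gamma_1\Gamma_2\ge\det\Gamma\ge0$. Eq.~\eqref{det} is then solved by a real $\Gamma_{12}$, and $\Gamma\ge0$. Every such $\mu$ is therefore realised.

\emph{\bf Two nonets.}
Keep only $|X\rangle$ and $|Z\rangle$, as in~\cite{MPR}. Six resonances can be described by Eqs.~\eqref{heff} and~\eqref{rule} \emph{if and only if}
\bea
&&X+\Xs+Z+\Zs=2(Z_1+Z_2),\label{sum}\\
&&m_-(Z_1,Z_2)\le A\le m_+(Z_1,Z_2).\label{test}
\eea
Indeed, ${\rm Tr}\,M={\rm Re\,Tr}\,H$ is the sum of the pole masses, so~\eqref{sum} is the trace of~\eqref{rule}. Eq.~\eqref{test} is~\eqref{unit} for $\psi=|X\rangle$. Conversely, construct $H_{q\bar s}$ from~\eqref{det} and~\eqref{conv} with $\mu=m_+$. Under real rotations the first diagonal element of $M_{q\bar s}$ sweeps $[m_-,m_+]$, so it can be set equal to $A$. By~\eqref{sum} the second one is then $(Z+\Zs)/2$, as required by~\eqref{block}.

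Condition~\eqref{test} involves only observed particles. In MeV it reads $3970\le4009\le4016$, and the classification passes the test. Without widths it would require $A\le Z_2$, which the central values violate. Eq.~\eqref{sum} now gives
\be
\Zs=4066^{+16}_{-31}~{\rm MeV}\label{pred}
\ee
for any mixing. The unmixed formulae $2Z_1-Z$ and $2Z_2-Z$ exceed this value by $2(A-Z_2)=12$~MeV and $2(A-Z_1)=53$~MeV. The twofold ambiguity of~\cite{MPR} thus came from leaving the mismatch in the $1^{++}$ nonet uncompensated in the $1^{+-}$ nonet. The common spacing assumed in~\cite{KR} would need $Z_1+Z_2=\Xs+Z=8034\pm4$~MeV, against the observed $7986^{+8}_{-16}$~MeV.

Invariance of the trace is a standard tool for the $K_1$ mesons~\cite{suzuki,cheng}, which offer a check. Take $f_1(1285)$, $f_1(1420)$, $b_1(1235)$, $K_1(1270)$ and $K_1(1400)$, with masses 1282, 1428, 1230, 1253 and 1403~MeV~\cite{pdg}. The two unmixed formulae put the $s\bar s$ state at 1276 or 1576~MeV. Eq.~\eqref{sum} gives $1372\pm20$~MeV, and $h_1(1415)$ is found at $1409^{+9}_{-8}$~MeV.

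\emph{\bf Three nonets.}
Now $N$, $S$ and $B$ are $2\times2$ matrices, which need not commute. The length $v=|V|$ measures the mixing between opposite values of $C$. We show that, if $Z_1<A<Z_3$,
\be
m_-(\Zs,\Zp)+m_-(Z,Z^\prime)\le2\min\left\{Z_1+\frac{v^2}{A-Z_1},\;\;Z_1+Z_2-A+\frac{v^2}{Z_3-A},\;\;m_+(Z_1,Z_2)\right\}\label{main}
\ee
for any mixing of the two $C=-$ nonets and any width matrices.

Let $\beta_1\le\beta_2$ be the eigenvalues of $B$. Evaluating $N+S=2B$ on the lower eigenvector and applying~\eqref{unit} to $N$ and $S$, we see that the left side of~\eqref{main} is at most $2\beta_1$. It remains to bound $\beta_1$ by each entry in braces.

Let $(\xi,\chi)$ be an eigenvector of $H_{q\bar s}$ for the pole $Z_j$, $j=1$ or $3$, split into its $C=+$ and $C=-$ parts. The mean value of $M_{q\bar s}$ on this vector is $Z_j$, and so $\chi\ne0$, since $Z_j\neq A$. Completing the square in $\xi$, the mean value relation becomes
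\be
\chi^\dagger(B-Z_j)\chi=\frac{|V^T\chi|^2}{A-Z_j}-(A-Z_j)\left|\xi+\frac{V^T\chi}{A-Z_j}\right|^2 .
\ee
The factor $A-Z_j$ is positive for $j=1$ and negative for $j=3$. With $|V^T\chi|\le v|\chi|$ we obtain
\be
\beta_1\le Z_1+\frac{v^2}{A-Z_1},\qquad\beta_2\ge Z_3-\frac{v^2}{Z_3-A}.
\ee
The first inequality gives the first entry. The second one, together with the trace relation $A+\beta_1+\beta_2=Z_1+Z_2+Z_3$, gives the second entry.

For the third entry, consider the invariant plane of $H_{q\bar s}$ belonging to the poles $Z_1$ and $Z_2$. In an orthonormal basis of the plane, $H_{q\bar s}$ is a $2\times2$ matrix with these poles. Its mass and width matrices are the projections of $M_{q\bar s}$ and $\Gamma_{q\bar s}\ge0$, so~\eqref{unit} applies. The plane contains a unit vector orthogonal to $|X\rangle$, which has the form $(0,\chi)$. Therefore $\beta_1\le\chi^\dagger B\chi\le m_+(Z_1,Z_2)$, and~\eqref{main} is proved.

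From Table~\ref{data}, $m_-(Z,Z^\prime)=3886.4$~MeV, within 1~MeV of $Z$. With all quantities in MeV, the result is
\be
m_-(\Zs,\Zp)\le U=\min\left\{4079^{+6}_{-7}+\frac{v^2}{13.3},\;\;4066^{+16}_{-31}+\frac{v^2}{103},\;\;4145^{+15}_{-24}\right\}\label{num}
\ee
where the denominators are central values. The two-nonet prediction~\eqref{pred} reappears as a ceiling, which no amount of mixing between the two $C=-$ nonets can lift. The poorly known $Z_3$ enters only through the denominator 103.

The quantity $m_-(\Zs,\Zp)$ reduces to $\Zs$ when either state is narrow. In general, by~\eqref{mpm}, the mass $\Zs$ can exceed $U$ only if
\be
(\Zs-U)(\Zp-U)\le\tfrac14\,\Gamma(\Zs)\,\Gamma(\Zp).\label{pole}
\ee
The two masses are also tied by the trace of~\eqref{rule}:
\be
\Zs+\Zp=2(Z_1+Z_2+Z_3)-X-\Xs-Z-Z^\prime=8474^{+100}_{-83}~{\rm MeV}.\label{sum3}
\ee

\emph{\bf The limit is attained.}
Put $t=v^2/(Z_3-A)$ and choose
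\be
V=(0,v)^T,\qquad B={\rm Diag}(Z_1+Z_2-A+t,\;Z_3-t),\qquad N={\rm Diag}\big(m_-(Z,Z^\prime),\,m_+(Z,Z^\prime)\big).
\ee
The eigenvalues of $M_{q\bar s}$ are $Z_3$, $A-t$ and $Z_1+Z_2-A+t$. Give the first eigenvector the width of $Z_3$. In the orthogonal plane, Eqs.~\eqref{det} and~\eqref{conv} supply a width matrix reproducing the poles $Z_1$ and $Z_2$, provided that $A-t$ lies in $[Z_2,m_+]$ or in $[m_-,Z_1]$. The same construction reproduces $Z$ and $Z^\prime$. Finally, take $S=2B-N$ with vanishing widths.

All inputs are then reproduced exactly, and $\Zs$ equals the second entry of~\eqref{num}. For central values, the condition on $A-t$ holds for every $v\le35$~MeV. It also holds at $v=90$~MeV, where the second entry meets the third. Thus~\eqref{num} is optimal for $v\le35$~MeV, and 4145~MeV is the best limit independent of $v$.

Masses well below the ceiling are possible. Ref.~\cite{GGI} mixes two $C=-$ strange levels at 4038 and 4160~MeV until they are 238~MeV apart, which takes $B_{12}=102$~MeV. Eq.~\eqref{block} doubles this element in the $s\bar s$ sector. With $N={\rm Diag}(Z,Z^\prime)$ and no widths, that scheme implies $\Zs=4031$~MeV and $\Zp=4454$~MeV.

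\emph{\bf The size of ${\bm v}$.}
In $|X\rangle$ the heavy and light pairs both have spin 1. The states $|Z\rangle$ and $|Z^\prime\rangle$ are combinations of spins $(0,1)$ and $(1,0)$. For $m_c\to\infty$ the two spins are separately conserved and $V$ vanishes. Hence $v$ requires the breaking of both $SU(3)_f$ and heavy quark spin symmetry (see also~\cite{meng}, where negligible mixing is found in a molecular description).

For a spin-spin Hamiltonian $\sum_{i<j}2\kappa_{ij}\,{\bm s}_i\cdot{\bm s}_j$ one finds\footnote{In the sector $J_z=1$, let $e_i$ be the state with only spin $i$ down. Then $2{\bm s}_i\cdot{\bm s}_j=\frac12-(e_i-e_j)(e_i-e_j)^T$. In the order $(c,f,\bar c,\bar g)$, and up to signs, the states~\eqref{basis} are $\frac12(1,-1,1,-1)$, $\frac12(1,-1,-1,1)$ and $\frac12(1,1,-1,-1)$. The term in $\kappa_{cs}-\kappa_{cq}$ appears in~\cite{GLM}.}
\be
v^2=(\kappa_{cs}-\kappa_{cq})^2+(\kappa_{c\bar s}-\kappa_{c\bar q})^2 .
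\ee
The model of~\cite{Maiani:2016wlq} keeps only $\kappa_{cq}=67$~MeV and $\kappa_{cs}=50$~MeV. It gives $v=17$~MeV and
\be
U=4069^{+16}_{-31}~{\rm MeV}.\label{U17}
\ee
By~\eqref{pole} and~\eqref{sum3}, $\Zs$ exceeds this by at most 8~MeV if the geometric mean of the two $s\bar s$ widths is below 100~MeV. Reaching 4121 or 4160~MeV would take a mean width of at least about 240 or 300~MeV. The couplings of~\cite{GLM}, where $\kappa_{cs}$ is four times $\kappa_{cq}$, give instead $v=84$~MeV and $U=4135$~MeV. A narrow $\Zs$ close to $X(4140)$ requires symmetry breaking of that size.

\emph{\bf Limits of the approximation.}
The relations above are exact consequences of~\eqref{heff} and~\eqref{rule}. Three effects are not included in the quoted errors.

The first is the violation of~\eqref{rule}. In the constituent model, diquark masses and charm-light couplings satisfy~\eqref{rule} to all orders in $m_s-m_q$, since each involves one light flavour. The only remainder is $(\kappa_{q\bar q}+\kappa_{s\bar s}-2\kappa_{q\bar s})\,2{\bm s}_f\cdot{\bm s}_{\bar g}$. The spin operator has mean value $+\frac12$ on $|X\rangle$ and $-\frac12$ on $|Z\rangle$, so it spoils equal spacing in each nonet but cancels in~\eqref{sum}. Outside this model, the discrepancy of $37\pm22$~MeV found above for light mesons warns that corrections of a few tens of MeV are possible.

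The second is the choice of inputs. We use the world average for $X(4140)$, as do~\cite{MPR,KR}. The LHCb value alone, $4118^{+22}_{-38}$~MeV~\cite{lhcb}, turns~\eqref{pred} into $4094^{+41}_{-38}$~MeV, too imprecise to exclude the earlier predictions. The $Z_c(3900)$ and $Z_{cs}(3985)$ poles of a recent analysis of experimental and lattice data~\cite{CDG} lower~\eqref{pred} by only 4~MeV. Their larger widths, however, relax the third entry of~\eqref{num} to 4192~MeV.

The third is the energy dependence of the widths. Suppose that open channels with thresholds $E_c$ add terms $G_ck_c$ to $\Gamma$, where $G_c\ge0$ and $k_c=\sqrt{E-E_c}$. Take mean values on the eigenvector of a pole $E=Z_j-\frac i2\Gamma_j$, with ${\rm Re}\,k_c>0$. The real and imaginary parts give $\langle M\rangle-Z_j=\frac12\sum_c\langle G_c\rangle|{\rm Im}\,k_c|$ and $\sum_c\langle G_c\rangle{\rm Re}\,k_c\le\Gamma_j$. The ratio $|{\rm Im}\,k_c|/{\rm Re}\,k_c$ is largest for the nearest open threshold, $E_0$, whence
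\be
0\le\langle M\rangle-Z_j\le|E-E_0|-(Z_j-E_0).
\ee
With $E_0=3977$~MeV and the values of Table~\ref{data}, the shift is at most 3~MeV for $Z_1$, but could reach 44~MeV for $Z_2$. It would be partly offset by the shifts of the neutral states, which we have not evaluated. The first entry of~\eqref{num} does not involve $Z_2$ and is the least exposed to this effect.

With these reservations, the nonet scheme has the following consequences.
\begin{enumerate}
\item For $v\lesssim20$~MeV and moderate widths, $\Zs$ lies below about 4.1~GeV. The central value of~\eqref{U17} is under the $D_s\bar D_s^*$ threshold, 4081~MeV, which favours a search in $J/\psi\,\eta$ and $\eta_c\,\phi$.
\item Under the same conditions, if $Z_{cs}(4220)$ has $J^P=1^+$, Eq.~\eqref{sum3} places $\Zp$ at or above $4.4\pm0.1$~GeV.
\item If the BESIII and LHCb peaks turn out to be one particle, the first entry of~\eqref{main} still applies. With the BESIII mass and $v=17$~MeV it gives 4100~MeV.
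\item If the lightest $1^{+-}$ state of the $c\bar cs\bar s$ system violates the third entry of~\eqref{main}, no mixing can reconcile the three nonets with first order $SU(3)_f$ breaking and ideal flavour content.
\end{enumerate}

The most useful new inputs would be a precise mass of $X(4140)$ and a coupled channel fit of $Z_{cs}(4003)$ to $J/\psi K$ and open charm. Such a fit would constrain the matrix $M_{q\bar s}$ itself, to which the rule~\eqref{rule} applies directly.

\end{document}
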